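\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{\sc Common Tilings and Fuglede's Conjecture for Two Parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tw}{\sc Theorem}
\newtheorem{lem}[tw]{\sc Lemma}
\newtheorem{wn}[tw]{\sc Corollary}
\newtheorem{uw}{\sc Remark}
\newenvironment{uwa}{\begin{uw} \rm}{\end{uw}}
\def\proof{\noindent\textit{Proof.\,\,\,}}
\def\dowod#1{\noindent\textit{Proof #1.\,\,\,}}
\def\kon{\hfill$\square$\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\ku{\mathbb{Q}}
\def\ce{\mathbb{C}}
\def\one{\mathbf{1}}

\begin{document}
\maketitle
\begin{abstract}
In every dimension $d\ge 5$, both directions of Fuglede's conjecture fail for unions of two parallelepipeds. The conjecture holds in every dimension for unions of two non-overlapping unit cubes in arbitrary position.
\end{abstract}

\medskip
Let $I_d=[0,1)^d$, and let $\Omega\subset\er^d$ be a bounded set of positive measure. A set $T\subset\er^d$ is a \textit{tiling set} of $\Omega$ if the translates $\Omega+t$, $t\in T$, partition $\er^d$ up to a null set. A set $\Lambda\subset\er^d$ is a \textit{spectrum} of $\Omega$ if the functions $\chi_\lambda(x)=\exp(2\pi\mathrm{i}\,\lambda\cdot x)$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\Omega)$. We call $\Omega$ a \textit{tile} if it has a tiling set, and \textit{spectral} if it has a spectrum. A vector is a \textit{Keller vector} if one of its coordinates is a non-zero integer. These vectors are precisely the zeros of the Fourier transform of $\one_{I_d}$.

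Fuglede conjectured in \cite{F} that tiles and spectral sets are the same. This was disproved by Tao \cite{T} in one direction, and by Kolountzakis and Matolcsi \cite{KM} in the other, with sets assembled from many unit cubes. For sets with few convex pieces, the known results support the conjecture. Lev and Matolcsi \cite{LM} proved it for a single convex body in any dimension, \L aba \cite{L} for two intervals, and Shi \cite{S} for three. Recently, Chen, Fan, Kolountzakis and Lai \cite{CFKL} proved it for two parallel unit cubes in $\er^d$, and for two or three unit squares in any position in the plane. They left open the case of two non-parallel cubes in higher dimensions, and asked how many cubes a counterexample requires. We settle the case of two cubes (Theorem \ref{cubes}). Our main result answers the counting question with convex bodies in place of cubes: two pieces are enough. By \cite{LM}, this is the least possible number.

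\begin{tw}[two parallelepipeds theorem]
\label{main}
For every $d\ge5$, there is a union of two disjoint parallelepipeds in $\er^d$ which is a tile but is not spectral, and there is another such union which is spectral but is not a tile.
\end{tw}

We use three known facts about cubes.
\begin{itemize}
\item[(A)] A set is a spectrum of $I_d$ if and only if it is a tiling set of $I_d$ \cite{LRW,IP}. In particular, distinct points of a tiling set of $I_d$ differ by a Keller vector, which is Keller's classical theorem.
\item[(B)] If $S$ is a tiling set of $I_d$, $s\in S$ and $\varepsilon\in\{-1,1\}^d$, then $s+\sum_{i\in J}\varepsilon_ie_i\in S$ for some set $J\subseteq\{1,\ldots,d\}$ of odd size \cite[Theorem 4]{KP}. Here $e_1,\ldots,e_d$ is the standard basis.
\item[(C)] If $I_d$ and $I_d+a$ are disjoint, then their union is a tile if and only if it is spectral, and this happens if and only if $a$ is a Keller vector \cite[Theorem 1.4]{CFKL}.
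\end{itemize}
For an invertible matrix $M$, let $M^{-\top}$ be the inverse of its transpose. By (A), a set $\Lambda$ is a spectrum of $MI_d$ if and only if $M^\top\Lambda$ is a tiling set of $I_d$, that is, if and only if $\Lambda$ is a tiling set of $M^{-\top}I_d$. Thus the following statement says that $I_4$ and $MI_4$ share a tiling set but do not share a spectrum. It is the core of Theorem \ref{main}.

\begin{tw}
\label{matrix}
There is a real $4\times4$ matrix $M$ of determinant $1$, with no zero entries, such that
\begin{itemize}
\item[(1)] $I_4$ and $MI_4$ have a common tiling set;
\item[(2)] $I_4$ and $M^{-\top}I_4$ have no common tiling set.
\end{itemize}
\end{tw}

\proof Let $\alpha,\beta,\gamma,\delta,\sigma$ be real numbers algebraically independent over $\ku$. Put
$$
g=\Bigl(\frac12,\frac13,\frac1{6\sigma}\Bigr),\quad h=(0,-2\sigma,2),\quad k=\Bigl(\frac15,0,0\Bigr),\quad \nu=(1,-1,-\sigma).
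$$
Then $g\times h=\nu$ and $\nu\cdot k=1/5$. Hence the matrix $U$ with columns
$$
u_1=g,\qquad u_2=h+\gamma g,\qquad u_3=k+\delta h
$$
has determinant $1/5$. Let $M$ be the matrix with columns $f_1,f_2,f_3,f$, where
$$
f=(\beta,\beta,\beta,5),\qquad f_i=(u_i,0)+\alpha f.
$$
Its determinant is $1$, and none of its entries vanishes.

\medskip
\noindent\textit{Part} (1). We first build five disjoint tiling sets of $I_3$ whose union is a tiling set of $UI_3$. Let $h'=h+6\sigma g=(3\sigma,0,3)$, and
$$
c_j=\left\{
\begin{array}{ll}
\bigl(0,-(\sigma+\frac15)j,\,j\bigr) & \text{for $j=0,1$,}\\[3pt]
\bigl((\sigma+\frac15)j,\,0,\,j\bigr) & \text{for $j=2,3,4$.}
\end{array}
\right.
$$
Note that $\nu\cdot c_j=j/5$. Define
$$
X=\{c_0,c_1\}+\zet h+\zet e_2,\qquad Y=\{c_2,c_3,c_4\}+\zet h'+\zet e_1.
$$
The set $X$ lies in the plane $x_1=0$, and consists of one coset of $\zet e_2$ at each integer height $x_3$. So it is a tiling set of the unit square in that plane. The same is true of $Y$ in the plane $x_2=0$. Since the first coordinate of $2g$ and the second coordinate of $3g$ equal $1$, each of the sets
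$$
T_j=\left\{
\begin{array}{ll}
X+(j+2\zet)g & \text{for $j=0,1$,}\\
Y+(j+3\zet)g & \text{for $j=2,3,4$}
\end{array}
\right.
$$
is a tiling set of $I_3$. These sets are disjoint. Indeed, $x_1$ modulo $1$ distinguishes $T_0$ from $T_1$, and $x_2$ modulo $1$ distinguishes $T_2,T_3,T_4$ from one another. Moreover, $\nu\cdot x$ belongs to $\{0,\frac15\}+\zet$ on the first two sets, and to $\{\frac25,\frac35,\frac45\}+\zet$ on the other three.

The union $T'=T_0\cup\cdots\cup T_4$ lies in the planes $\nu\cdot x=l/5$, $l\in\zet$. It meets each of them in a single coset of $\zet g+\zet h$ or of $\zet g+\zet h'$. The vectors $h,h',u_2$ are congruent modulo $\er g$, so such a coset is a tiling set, within its plane, of the parallelogram spanned by $u_1,u_2$. As $\nu\cdot u_3=1/5$, the set $T'$ is a tiling set of $UI_3$.

Now let
$$
T=\bigcup_{j=0}^4\Bigl((T_j\times\{0\})+\bigl(\tfrac j5+\zet\bigr)f\Bigr).
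$$
The last coordinates of the points of $T$ are integers, and the points with last coordinate $j+5l$ form a translate of $T_j\times\{0\}$. Therefore $T$ is a tiling set of $I_4$. On the other hand, the translates of $MI_4$ by $\zet f$ partition the cylinder $(UI_3\times\{0\})+\er f$, and the translates of this cylinder by $T'\times\{0\}$ partition $\er^4$. So $T$ is also a tiling set of $MI_4$.

\medskip
\noindent\textit{Part} (2). We begin with three observations. Let $Z$ be a tiling set of $I_d$.
\begin{itemize}
\item[(a)] If no non-zero vector of $\{0,1\}^d$ other than $e_d$ belongs to $Z-Z$, then $Z+e_d=Z$. To see this, apply (B) with $\varepsilon=\pm(1,\ldots,1)$.
\item[(b)] If $Z+e_d=Z$, then the cubes form columns, and deleting the last coordinate gives a tiling set of $I_{d-1}$. If some coordinate is constant modulo $1$ on $Z$, then the cubes form layers, and each layer gives a tiling set of $I_{d-1}$.
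\item[(c)] If any two points of a set differ by an integer in the first or in the second coordinate, then one of these coordinates is constant modulo $1$ on the set. Indeed, if two points are incongruent in the first coordinate, then every point is incongruent there to one of them, and hence congruent to both in the second. By (A), this applies to tiling sets of $I_2$. By (b), such a tiling set is therefore invariant under $e_1$ or $e_2$.
\end{itemize}

Suppose now that $\Lambda$ and $M^\top\Lambda$ are both tiling sets of $I_4$. We may assume $0\in\Lambda$. The coordinates of $M^\top\lambda$ are the products of $\lambda$ with $f_1,f_2,f_3,f$.

Let $v\in\{0,1\}^4$ be a non-zero element of $\Lambda-\Lambda$. Then $v\cdot f=(v_1+v_2+v_3)\beta+5v_4\ne0$. Hence each $v\cdot f_i$ depends non-trivially on $\alpha$, and is not an integer. Since $M^\top v$ is a Keller vector, $v\cdot f$ is an integer, which forces $v=e_4$. By (a), $\Lambda+e_4=\Lambda$.

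Let $\lambda\in\Lambda$. The vector $M^\top(\lambda+le_4)$ is a Keller vector for all but at most one $l\in\zet$. For each $i$, its coordinate $\lambda\cdot f_i+5\alpha l$ is an integer for at most one $l$. Consequently, $\lambda\cdot f\in\zet$.

Write $\lambda'$ for $\lambda$ with the last coordinate deleted, and put
$$
S=\{\lambda'\colon\lambda\in\Lambda\},\qquad S_j=\{\lambda'\colon\lambda\in\Lambda,\ \lambda\cdot f=j\},\quad j=0,\ldots,4.
$$
By (b), $S$ is a tiling set of $I_3$. Each column $\lambda+\zet e_4$ has exactly one point whose product with $f$ lies in $\{0,\ldots,4\}$, and different columns have different projections. Thus $S$ is the disjoint union of $S_0,\ldots,S_4$. If $\lambda\cdot f=j$, then $\lambda\cdot f_i=\lambda'\cdot u_i+\alpha j$. So (b), applied to the layers of $M^\top\Lambda$, shows that each $U^\top S_j$ is a tiling set of $I_3$. In particular, each $S_j$ has density $1/5$.

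Let $g^*,h^*,w$ be the basis dual to $g,h,k$. Its entries lie in $\ku(\sigma)$, and
$$
w=5\nu=(5,-5,-5\sigma),\qquad U^\top w=e_3.
$$
Suppose that $v\in S_j-S_j$ and that $U^\top v=(p_1,p_2,p_3)$ is a non-zero element of $\{0,1\}^3$. Then
$$
v=p_1g^*+(p_2-\gamma p_1)h^*+\bigl(p_3-\delta(p_2-\gamma p_1)\bigr)w.
$$
If $(p_1,p_2)\ne(0,0)$, then every coordinate of $v$ depends non-trivially on $\delta$. This is impossible, because $v\in S-S$ is a Keller vector. By (a), $U^\top S_j$ is invariant under $e_3$. We draw two conclusions from this.

First, by (b) and (c),
\begin{equation}
\label{either}
\text{for each $j$, one of $s\cdot u_1$, $s\cdot u_2$ is constant modulo $1$ on $S_j$.}
\end{equation}
Second, $S+w=S$. If $\xi\in S-S$, then $\xi+lw$ is a Keller vector for all but at most one $l\in\zet$, while its third coordinate is an integer for at most one $l$. Hence $\xi_1\in\zet$ or $\xi_2\in\zet$. By (c), there is $i\in\{1,2\}$ such that the $i$-th coordinate is constant modulo $1$ on $S$. Let $e=e_{3-i}$. By (b) and (c), each layer of $S$ orthogonal to $e_i$ is invariant under $e$ or under $e_3$.

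Both $e_3\cdot u_1$ and $e_3\cdot u_2$ are irrational. By (\ref{either}), a coset of $\zet e_3$ meets each $S_j$ at most once, so it cannot be contained in $S$. Therefore $S+e=S$. The number $e\cdot u_2$ is irrational as well. If $s\cdot u_2$ were constant modulo $1$ on $S_j$, then $S_j$ would meet each of the cosets of $\zet e$ that make up $S$ at most once, and would have density zero. It follows that $s\cdot g$ is congruent on $S_j$ to a constant $\theta_j\in\er/\zet$.

For $\theta\in\er/\zet$, let $N(\theta)$ be the number of indices $j$ with $\theta_j=\theta$. The set of those $s\in S$ for which $s\cdot g\equiv\theta$ has density $N(\theta)/5$. Translation by $e$ maps it onto the corresponding set for $\theta+1/q$, where $1/q=e\cdot g$, so that $q\in\{2,3\}$. Thus $N(\theta+1/q)=N(\theta)$ for all $\theta$, and $q$ divides $\sum_\theta N(\theta)=5$. This is a contradiction. \kon

\begin{uwa}
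The proof rests on $5=2+3$. In part (1), two of the five sets $T_j$ are layered in one direction, and three in another. After transposition, a single direction must serve for the whole of $S$, and so the five sets would have to be grouped all in pairs or all in triples.
\end{uwa}

To pass from two bodies to their union, we place them in adjacent layers. We need to know that this creates no unexpected tilings or spectra. We allow $r=0$ below, in which case $I_0=\er^0$ is a point of measure $1$ and there are no Keller vectors in $\er^r$.

\begin{tw}[prism theorem]
\label{prism}
Let $r\ge0$, $m\ge2$ and $a\in\er^r$. Let $P,P'\subset\er^m$ be parallelepipeds of equal volume such that no facet of $P$ is parallel to a facet of $P'$. Suppose that the two prisms in the union
$$
\Omega=(I_r\times P)\cup\bigl((I_r+a)\times P'\bigr)
$$
do not overlap. Then
\begin{itemize}
\item[(1)] $\Omega$ is a tile if and only if $a$ is a Keller vector and $P,P'$ have a common tiling set;
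\item[(2)] $\Omega$ is spectral if and only if $a$ is a Keller vector and $P,P'$ have a common spectrum.
\end{itemize}
\end{tw}

The second part requires a lemma.

\begin{lem}
\label{slice}
Let $H$ be a Hilbert space. Suppose that $\mu_s\in\er^r$ and $v_s\in H$ are such that the family $(\chi_{\mu_s}\otimes v_s)_s$ is an orthonormal basis of $L^2(I_r)\otimes H$. Then the vectors $v_s$ with $\mu_s\in I_r$ form an orthonormal basis of $H$.
\end{lem}

\proof The case $r=0$ is trivial. Let $r=1$. For $c\in[0,1)$, let $H_c$ be the closed span of the $v_s$ with $\mu_s\in c+\zet$. Exponentials whose frequencies are incongruent modulo $1$ are not orthogonal in $L^2(I_1)$, so the spaces $H_c$ are mutually orthogonal. Hence so are the spaces $\chi_{c+l}\otimes H_c$, where $c\in[0,1)$ and $l\in\zet$. Every basis vector lies in one of them. It follows that $H=\bigoplus_cH_c$, and that the basis vectors lying in $\chi_c\otimes H_c$ span this space. This proves the case $r=1$. For $r>1$, apply it with $L^2(I_{r-1})\otimes H$ in place of $H$, and use induction. \kon

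\dowod{of Theorem \ref{prism}} After an affine change of coordinates in $\er^m$, we may assume that $P=I_m$. Then $P'$ has volume $1$.

\medskip
\noindent\textit{Part} (1). Suppose that $a$ is a Keller vector and $T$ is a common tiling set. By (C), the disjoint union $I_r\cup(I_r+a)$ has a tiling set $S$, and then $S\times T$ is a tiling set of $\Omega$.

Conversely, let $\Sigma$ be a tiling set of $\Omega$. For $x\in\er^r$, let $T(x)$ be the family of second components of those $(s,t)\in\Sigma$ for which $x\in I_r+s$. For almost every $x$,
$$
\sum_{t\in T(x)}\one_{P+t}+\sum_{t\in T(x-a)}\one_{P'+t}=1\quad\text{a.e. in $\er^m$.}
$$
Each sum is locally constant outside a locally finite union of facets, and the facets in the first sum are not parallel to those in the second. So the first sum is almost everywhere constant near each point outside a locally finite union of convex sets of dimension at most $m-2$. The complement of that union is connected, and hence the first sum is almost everywhere equal to $0$ or almost everywhere equal to $1$. Thus either $T(x)$ is a tiling set of $P$ and $T(x-a)$ is empty, or $T(x)$ is empty and $T(x-a)$ is a tiling set of $P'$.

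Let $E=\{x\colon T(x)\ne\emptyset\}$. We have shown that $\one_E+\one_{E+a}=1$ almost everywhere; in particular, $a\ne0$. Applying the alternative at $x$ and at $x+a$, we see that $T(x)$ is a common tiling set for almost every $x\in E$. By Fubini's theorem, there is $y\in\er^m$ such that the cubes $I_r+s$, where $(s,t)\in\Sigma$ and $y\in P+t$, partition $E$ up to a null set. Together with their translates by $a$, they tile $\er^r$. By (A), $a$ is a Keller vector.

\medskip
\noindent\textit{Part} (2). Put $H=L^2(P)\oplus L^2(P')$. We identify $L^2(\Omega)$ with $L^2(I_r)\otimes H$. The normalized exponential with frequency $\lambda=(\mu,\eta)$ then becomes
$$
\chi_\mu\otimes v_\lambda,\qquad\text{where}\quad v_\lambda=2^{-1/2}\bigl(\chi_\eta,\ \chi_\mu(a)\chi_\eta\bigr).
$$
The vector $v_\lambda$ lies in the two-dimensional space $H_\eta$ spanned by $(\chi_\eta,0)$ and $(0,\chi_\eta)$. Let also $z_\mu=2^{-1/2}(1,\chi_\mu(a))\in\ce^2$. If $I_r$ and $I_r+a$ are disjoint, then a set $\Gamma$ is a spectrum of their union if and only if the vectors $\chi_\mu\otimes z_\mu$, $\mu\in\Gamma$, form an orthonormal basis of $L^2(I_r)\otimes\ce^2$.

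Suppose that $a$ is a Keller vector and $T$ is a common spectrum. By (C), such a set $\Gamma$ exists. Since $H=\bigoplus_{\eta\in T}H_\eta$, the set $\Gamma\times T$ is a spectrum of $\Omega$.

Conversely, let $\Lambda$ be a spectrum of $\Omega$. We claim that it can be chosen so that every $(\mu,\eta)\in\Lambda-\Lambda$ satisfies the condition
\begin{equation}
\label{star}
\text{$\mu$ is a Keller vector, or $\eta$ is a Keller vector, or $\eta=0$.}
\end{equation}
We use the fact that every sequence of translates of a spectrum has a subsequence converging weakly (that is, locally) to a spectrum of the same set \cite{GL1}.

Fix $i\le m$. Let $Z_i$ consist of all $(\mu,\eta)$ such that $\mu$ or $\eta$ is a Keller vector, or $\eta_i\in\zet$. This set is closed and invariant under $\tau=(0,e_i)$. Choose integers $n_l\to\infty$ such that $\Lambda-n_l\tau$ converges to a spectrum $\Lambda'$. Every non-zero $(\mu,\eta)\in\Lambda-\Lambda$ is a zero of $\widehat\one_\Omega$, and so
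\begin{equation}
\label{ineq}
|\widehat\one_{I_r}(\mu)|\,|\widehat\one_{I_m}(\eta)|\le|\widehat\one_{P'}(\eta)|.
\end{equation}
If $b_1,\ldots,b_m$ are the edge vectors of $P'$, then the right-hand side equals $\prod_j|\widehat\one_{I_1}(b_j\cdot\eta)|$. At least two of the $b_j$ have a non-zero $i$-th coordinate, since otherwise $P'$ would have a facet orthogonal to $e_i$. Hence the right-hand side is $O(\eta_i^{-2})$ when $\eta_i\to\infty$ and the other coordinates stay bounded.

Take $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$, and choose $\lambda_l\in\Lambda$ with $\lambda_l-n_l\tau\to\lambda'$. Apply (\ref{ineq}) to $\lambda_l-\lambda$, multiply by $\pi n_l$, and let $l\to\infty$. For $(\mu,\eta)=\lambda'-\lambda$ we obtain
$$
|\widehat\one_{I_r}(\mu)|\,|\sin\pi\eta_i|\prod_{j\ne i}|\widehat\one_{I_1}(\eta_j)|=0.
$$
Thus $\Lambda'-\Lambda\subseteq Z_i$. Then $\Lambda'-(\Lambda-n_l\tau)\subseteq Z_i$ for every $l$, and so $\Lambda'-\Lambda'\subseteq Z_i$. This last inclusion is preserved by further translations and weak limits. Repeating the argument for $i=1,\ldots,m$, we reach a spectrum whose differences lie in all the sets $Z_i$, which implies (\ref{star}). From now on $\Lambda$ denotes this spectrum.

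By Lemma \ref{slice}, the vectors $v_\lambda$ with $\mu\in I_r$ form an orthonormal basis of $H$. Let $T$ be the set of second components $\eta$ of these $\lambda$. No two points of $I_r$ differ by a Keller vector. So, by (\ref{star}), the functions $\chi_\eta$, $\eta\in T$, are orthonormal in $L^2(P)$. Parseval's identity for $(\chi_\eta,0)$ now shows that each $\eta\in T$ occurs for exactly two of our $\lambda$. The two corresponding vectors $v_\lambda$ span $H_\eta$. Therefore $H$ is the orthogonal sum of the spaces $H_\eta$, $\eta\in T$, which means that $T$ is a spectrum of both $P$ and $P'$.

It remains to show that $a$ is a Keller vector. Consider the vectors
$$
\chi_\eta\otimes\chi_\mu\otimes z_\mu\in L^2(I_m)\otimes L^2(I_r)\otimes\ce^2,\qquad(\mu,\eta)\in\Lambda.
$$
They are orthonormal. Indeed, in the first two cases of (\ref{star}) one of the first two factors gives orthogonality. In the third case the inner product equals that of the corresponding normalized exponentials on $\Omega$. They are also complete. Indeed, Parseval's identity on $\Omega$, applied to a function $F$ supported on $I_r\times P$, gives Parseval's identity for both $F\otimes(1,0)$ and $F\otimes(0,1)$. Applying Lemma \ref{slice} to the cube $I_m$, we find that the vectors $\chi_\mu\otimes z_\mu$, where $(\mu,\eta)\in\Lambda$ and $\eta\in I_m$, form an orthonormal basis of $L^2(I_r)\otimes\ce^2$.

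If $W=I_r\cap(I_r+a)$ were non-empty, it would have positive measure, and $(\one_W,-\one_{W-a})$ would be a non-zero vector orthogonal to this basis. So the two cubes are disjoint, and their union is spectral. By (C), $a$ is a Keller vector. \kon

\dowod{of Theorem \ref{main}} Let $M$ be the matrix of Theorem \ref{matrix}, and let $r=d-4$. Define
\begin{align*}
\Omega_1&=(I_r\times I_4)\cup\bigl((I_r+e_1)\times MI_4\bigr),\\
\Omega_2&=(I_r\times I_4)\cup\bigl((I_r+e_1)\times M^{-\top}I_4\bigr).
\end{align*}
The columns of $M$ are the edge vectors of $MI_4$ and the facet normals of $M^{-\top}I_4$. They have no zero entries, so neither body has a facet parallel to a coordinate hyperplane, and the prism theorem applies to both unions. By Theorem \ref{matrix} and (A), the bodies $I_4$ and $MI_4$ have a common tiling set but no common spectrum, whereas $I_4$ and $M^{-\top}I_4$ have a common spectrum but no common tiling set. Hence $\Omega_1$ is a tile which is not spectral, and $\Omega_2$ is a spectral set which is not a tile. \kon

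\begin{uwa}
The bases of the prisms may be translated so that their interiors meet. The closures of $\Omega_1$ and $\Omega_2$ are then star-shaped, with connected interiors. Since the conjecture holds for lattices \cite{F}, the set $\Omega_1$ has no lattice tiling, and $\Omega_2$ has no lattice spectrum.
\end{uwa}

For an orthogonal matrix we have $M^{-\top}=M$, so the asymmetry of Theorem \ref{matrix} cannot occur. This settles the case left open in \cite{CFKL}.

\begin{tw}
\label{cubes}
The union of two non-overlapping unit cubes in $\er^d$, not necessarily parallel, is spectral if and only if it is a tile.
\end{tw}

\proof Suppose that the cubes have exactly $r$ edge directions in common. If $r=d$, apply (C). Otherwise, in suitable orthonormal coordinates and up to null sets, the cubes are $I_r\times I_m$ and $(I_r+a)\times P'$. Here $m=d-r\ge2$, and $P'$ is a unit cube with no edge parallel to a coordinate axis, hence with no facet parallel to a facet of $I_m$. By (A), the spectra of a unit cube in any position coincide with its tiling sets. So the conditions in the two parts of the prism theorem are the same. \kon

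\begin{wn}
If $d\le8$ and the union of two non-overlapping unit cubes in $\er^d$ is spectral, then one cube is a translate of the other.
\end{wn}

\proof Otherwise, in the above notation, the prism theorem gives $r\ge1$ and a common tiling set $T$ of $I_m$ and $P'$, where $m\le7$. Keller's conjecture holds in these dimensions \cite{BHMN}, that is, two points of $T$ differ by some $e_i$. By (A), the product of $e_i$ with one of the edge vectors of $P'$ is a non-zero integer. Both are unit vectors, so they are parallel, a contradiction. \kon

The device of placing in separate layers sets which have a common tiling set but no common spectrum goes back to \cite{KM} and \cite{FMM}. The passage to a limit spectrum along a facet normal comes from the work of Greenfeld and Lev \cite{GL1,GL2}. It is used in \cite[Theorem 1.3]{CFKL}, which contains the case $r=0$ of Theorem \ref{prism}(2). Lemma \ref{slice} is a vector-valued form of the description of the spectra of cylinders in \cite{GL1}. Our results do not decide whether two convex bodies suffice for a counterexample in dimensions $2$, $3$ and $4$. Nor do they determine the least number of unit cubes in a counterexample, beyond showing that it is at least three.

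\end{document}
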